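\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newenvironment{sketch}{\begin{proof}[Sketch of proof]}{\end{proof}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Pb}{\mathsf{P}}
\newcommand{\cen}{\mathrm{cen}}

\begin{document}

\title{The Price of Decentralization in Decentralized Detection:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The error probability of a node running social learning is compared with that of the optimal centralized test. Huang and Wang showed that, when each node scales its log-likelihood ratios by the inverse of its stationary weight, the two differ asymptotically by at most an explicit constant factor. Their proof rests on an Edgeworth expansion for non-identically distributed summands and on Strassen's expansion of the centralized error. In this work, the theorem is proved, with the same constant, without expanding either error probability. The only asymptotic ingredient is a ratio limit for i.i.d.\ sums, which is proved here by permuting blocks of samples and applying Hoeffding's inequality. The argument also identifies the exact limit of the ratio of the type-II errors, and it gives the companion bound on the Bayes risk with a smaller constant. If a larger constant is acceptable, the proof shrinks to a few lines and is valid at every finite time.
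\end{abstract}

\section{Introduction}
In decentralized detection, the nodes of a network must decide between two hypotheses although each of them sees only its own samples and the messages of its neighbors. Social learning~\cite{LJS} is a standard protocol for this task: in every round, a node adds fresh evidence to its log-belief and averages the result with those of its neighbors. Averaging gives some nodes more influence than others. Huang and Wang~\cite{HW} removed this bias by rescaling the evidence, and asked how much is still lost relative to a center that sees all the samples.

Their main result, \cite[Theorem~4]{HW}, is that the loss in type-II error probability is at most a constant factor. To prove it, they extend Esseen's expansion~\cite{Esseen} to the weighted sum held by a node. They then expand the optimal threshold using third moments, compare the weighted and unweighted variances, evaluate an integral against the expansion, and match the outcome with Strassen's formula~\cite{Strassen}. Almost everything computed along the way cancels in the final ratio. This suggests two questions. Can the ratio be found without computing its numerator and denominator? If so, what is its actual value?

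\subsection{Contribution}
We answer both questions. The statistic of a node and the centralized statistic treat all but the most recent samples in nearly the same way. The older samples contribute a common i.i.d.\ sum, and the recent ones act as a bounded random shift of the threshold. It is therefore enough to know how the two error probabilities of an i.i.d.\ sum respond to such a shift. This is the content of Lemma~\ref{lem:shift}, which has a short proof by symmetry.

Theorem~\ref{thm:np} contains \cite[Theorem~4]{HW} at full strength and also gives the exact limit. Its whole proof is Appendix~\ref{pf:np}. The central limit theorem enters only for crude estimates, and no Edgeworth expansion, local limit theorem, or large deviation theorem is used. The same lemma gives the Bayes bound \cite[Theorem~5]{HW} with the logarithm of its constant at least halved (Theorem~\ref{thm:bayes}). A separate argument gives a constant-factor bound at every finite time (Theorem~\ref{thm:finite}). We do not revisit the results of \cite{HW} on general weights or on Gaussian observations.

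\subsection{Related Work}
The closest work is \cite{HW}. From it we take the model and the observation that the two statistics differ by a bounded quantity. The bound on that quantity is the spectral estimate of Diaconis and Stroock~\cite{DS}, also used in \cite{HW}; we include its proof. The rescaled learning rule is studied in \cite{BKMS} as well.

Two recent papers obtain exact losses in the Bayes setting. Scala \emph{et al.}~\cite{SCMS} compute the limiting ratio of error probabilities for a Gaussian shift in mean. Carpentiero \emph{et al.}~\cite{CSMS} consider log-likelihood ratios that have densities and finite moment generating functions. Through exact asymptotics of each error probability, they show that even the best decentralized strategy suffers a constant loss, expressed by these generating functions. The irreducibility of the loss in the Bayes setting is thus due to those authors. Our exact formula concerns a fixed type-I level and needs no densities; we are not aware of an earlier statement of it.

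Lemma~\ref{lem:shift} is not new in substance. It is a ratio limit theorem in the tradition of Chung and Erd\H{o}s~\cite{CE} and Stone~\cite{Stone}, and it can also be extracted from Esseen's expansion in the manner of Bahadur and Ranga Rao~\cite{BR}. Our proof adapts a classical device for such theorems, symmetry combined with exponential concentration, which we associate with Neveu~\cite{Neveu}. The contribution here is to show that this soft statement is all that the detection problem requires.

\subsection{Paper Organization}
Section~\ref{sec:form} sets up the problem, and Section~\ref{sec:main} states the results. Section~\ref{sec:disc} discusses the exact constant and the role of boundedness. Section~\ref{sec:conc} concludes. Complete proofs are in the appendix.

\section{Problem Formulation and Preliminaries}\label{sec:form}
\subsection{Problem Formulation}
There are $n\ge2$ nodes and two hypotheses $\mathcal H_0,\mathcal H_1$. Under $\mathcal H_\theta$, node $j$ observes $X_j^{(t)}\sim P_{j,\theta}$ in round $t$, independently across nodes and rounds. The laws $P_{j,0}$ and $P_{j,1}$ are mutually absolutely continuous. We write $\Pb_\theta$ and $\E_\theta$ for probability and expectation under $\mathcal H_\theta$, and set
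\[
Z_j=\log\frac{dP_{j,1}}{dP_{j,0}}(X_j),\qquad Y=\sum_{j=1}^nZ_j,\qquad
D_j=-\E_0Z_j=D_{\mathrm{KL}}(P_{j,0}\Vert P_{j,1}),\qquad D=\sum_{j=1}^nD_j .
\]
Node $i$ gives weight $W_{ij}$ to the message of node $j$, with $W_{ij}=0$ if it cannot hear $j$. Each result below says which of the following assumptions it uses.

\begin{assumption}\label{as:chain}
$W$ is the transition matrix of an irreducible aperiodic Markov chain. Its stationary distribution is denoted by $\pi$.
\end{assumption}
\begin{assumption}\label{as:bdd}
$|Z_j|\le L_j<\infty$ for every $j$.
\end{assumption}
\begin{assumption}\label{as:nl}
$Y$ is non-lattice, that is, its law is not carried by any set $a+d\mathbb Z$ with $a\in\mathbb R$, $d>0$.
\end{assumption}
\begin{assumption}\label{as:rev}
The chain is reversible: $\pi_jW_{jk}=\pi_kW_{kj}$ for all $j,k$.
\end{assumption}

In \cite{HW}, every $Z_j$ is assumed non-lattice. That implies Assumption~\ref{as:nl}: if $Y$ were lattice, conditioning on $Z_2,\dots,Z_n$ would show that $Z_1$ is lattice. Under Assumption~\ref{as:rev}, let $1=\lambda_1>\lambda_2\ge\dots\ge\lambda_n>-1$ be the eigenvalues of $W$ and let $\rho=\max\{\lambda_2,|\lambda_n|\}$. For $a\in\mathbb R_{\ge0}^n$, define
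\[
\kappa_i(a)=\frac{\rho}{1-\rho}\sqrt{\frac{1-\pi_i}{\pi_i}}\sqrt{\sum_{j=1}^n\frac{a_j^2}{\pi_j}} .
\]
We write $\mathbf L=(L_1,\dots,L_n)$ and $\mathbf D=(D_1,\dots,D_n)$.

\subsection{Social Learning Rule}
The rule of \cite{HW}, with the geometric weights $r_j^*=1/\pi_j$, starts from $\ell_i^{(0)}=0$ and updates the log-belief ratios by
\[
\ell_i^{(t)}=\sum_{j=1}^nW_{ij}\Big(\ell_j^{(t-1)}+\frac1{\pi_j}\log\frac{dP_{j,1}}{dP_{j,0}}(X_j^{(t)})\Big).
\]
A common positive factor in the weights would only rescale $\ell_i^{(t)}$.

A \emph{threshold test} on a statistic accepts $\mathcal H_0$ below a threshold, rejects it above, and may randomize at equality. The type-I error $\alpha$ of a test is its $\Pb_0$-probability of rejecting, and the type-II error $\beta$ is its $\Pb_1$-probability of accepting. For $\epsilon\in(0,1)$, let $\beta_i^{(t)*}(\epsilon)$ be the infimum of $\beta$ over threshold tests on $\ell_i^{(t)}$ with $\alpha<\epsilon$. (All proofs apply unchanged to the constraint $\alpha\le\epsilon$.) For a prior with $\xi_0,\xi_1>0$, let $\Pb_{\mathsf e,i}^{(t)*}(\xi)$ be the infimum of $\xi_0\alpha+\xi_1\beta$ over threshold tests on $\ell_i^{(t)}$. The centralized quantities $\beta_\cen^{(t)*}(\epsilon)$ and $\Pb_{\mathsf e,\cen}^{(t)*}(\xi)$ are the corresponding infima over all tests based on the $nt$ samples. In particular, they are lower bounds for the decentralized ones.

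Fix a node $i$ and put $c_{\tau j}=[W^\tau]_{ij}/\pi_j$. Unrolling the recursion shows that the log-likelihood ratio of $X_j^{(t-\tau+1)}$ enters $\ell_i^{(t)}$ with coefficient $c_{\tau j}$. Reversing the order of the $t$ rounds does not change their joint law. We may therefore work with one array $(Z_{\tau j})_{\tau\ge1,\,j\le n}$ whose rows are i.i.d.\ copies of $(Z_1,\dots,Z_n)$, where $\tau$ is the age of a sample. The statistic of node $i$, the centralized log-likelihood ratio, and their difference are then
\[
\ell_t=\sum_{\tau\le t}\sum_jc_{\tau j}Z_{\tau j},\qquad
S_t=\sum_{\tau\le t}\sum_jZ_{\tau j},\qquad
\Delta_t=S_t-\ell_t .
\]
On the first $t$ rounds, $d\Pb_1=e^{S_t}d\Pb_0$. By the Neyman--Pearson lemma, the centralized infima may be restricted to threshold tests on $S_t$.

Under Assumption~\ref{as:chain}, $[W^\tau]_{ij}\to\pi_j$ geometrically fast \cite[Theorem~4.9]{LP}. Together with Assumption~\ref{as:bdd}, this gives
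\begin{equation}\label{eq:B}
|\Delta_t|\le B_i\triangleq\sum_{\tau\ge1}\sum_j|1-c_{\tau j}|L_j<\infty,
\end{equation}
and $\Delta_t$ converges uniformly to $\Delta=\sum_{\tau\ge1}\sum_j(1-c_{\tau j})Z_{\tau j}$. Below, $a_t\sim b_t$ means $a_t/b_t\to1$, and $\E[V;A]$ means $\E[V\mathbf 1_A]$.

\section{Main Results}\label{sec:main}
\subsection{First-Order Results}
The bound \eqref{eq:B} alone already shows that the price is a constant.

\begin{theorem}[A Constant Price at Every Finite Time]\label{thm:finite}
Under Assumptions~\ref{as:chain} and~\ref{as:bdd}, for all $t$, $\epsilon$, and $\xi$,
\[
\beta_i^{(t)*}(\epsilon)\le e^{2B_i}\beta_\cen^{(t)*}(\epsilon),\qquad
\Pb_{\mathsf e,i}^{(t)*}(\xi)\le e^{2B_i}\,\Pb_{\mathsf e,\cen}^{(t)*}(\xi).
\]
In particular, every node attains the centralized error exponents.
\end{theorem}
\begin{sketch}
Thresholding $\ell_t$ is optimal against the measure $e^{\ell_t}d\Pb_0$, which is within a factor $e^{B_i}$ of $\Pb_1$. See Appendix~\ref{pf:finite}.
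\end{sketch}

\subsection{Higher-Order Asymptotics}
The constant $e^{2B_i}$ can exceed the one in \cite{HW}. The next theorem, our main result, recovers the latter.

\begin{theorem}[The Price in the Neyman--Pearson Problem]\label{thm:np}
Under Assumptions~\ref{as:chain}--\ref{as:nl}, for every $\epsilon\in(0,1)$,
\begin{equation}\label{eq:K}
\lim_{t\to\infty}\frac{\beta_i^{(t)*}(\epsilon)}{\beta_\cen^{(t)*}(\epsilon)}
=K_i\triangleq\E_0\,e^{\Delta-\E_0\Delta}.
\end{equation}
If Assumption~\ref{as:rev} also holds, then $\log K_i\le\kappa_i(\mathbf D)+\kappa_i(\mathbf L)$, and hence
\begin{equation}\label{eq:HW}
\beta_\cen^{(t)*}(\epsilon)\le\beta_i^{(t)*}(\epsilon)\le
\exp\{\kappa_i(\mathbf D)+\kappa_i(\mathbf L)+o(1)\}\,\beta_\cen^{(t)*}(\epsilon).
\end{equation}
\end{theorem}
\begin{sketch}
Near its $(1-\epsilon)$-quantile, the distribution function of $S_t$ is asymptotically linear under $\mathcal H_0$ and exponential under $\mathcal H_1$. A bounded independent shift therefore affects the type-I error through its mean and the type-II error through an exponential moment. We apply this to the shift produced by the newest samples, once for $\ell_t$ and once for $S_t$, and divide. See Appendix~\ref{pf:np}.
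\end{sketch}

Inequality \eqref{eq:HW} is exactly the conclusion of \cite[Theorem~4]{HW}. For the Bayes risk, let $\psi(s)=\log\E_0e^{sY}$ and let $\theta^*$ minimize $\psi$ on $[0,1]$.

\begin{theorem}[The Price in the Bayes Setting]\label{thm:bayes}
Under Assumptions~\ref{as:chain}--\ref{as:nl},
\[
\limsup_{t\to\infty}\frac{\Pb_{\mathsf e,i}^{(t)*}(\xi)}{\Pb_{\mathsf e,\cen}^{(t)*}(\xi)}
\le\exp\{2\theta^*(1-\theta^*)B_i\}.
\]
If Assumption~\ref{as:rev} also holds, then $B_i\le\kappa_i(\mathbf L)$.
\end{theorem}
\begin{sketch}
By \eqref{eq:B}, an error of the node is an error of the centralized test with a boundedly shifted threshold. Lemma~\ref{lem:shift}, applied under the tilted law, gives the cost of that shift. See Appendix~\ref{pf:bayes}.
\end{sketch}

This implies \cite[Theorem~5]{HW}, where the exponent is $\max\{\theta^*,1-\theta^*\}\kappa_i(\mathbf L)$. Indeed, $2\theta^*(1-\theta^*)=2\min\{\theta^*,1-\theta^*\}\max\{\theta^*,1-\theta^*\}$, and the factor $2\min\{\theta^*,1-\theta^*\}$ is at most one. The logarithm of the constant is at least halved when $\min\{\theta^*,1-\theta^*\}\le1/4$, and it is never increased.

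\section{Discussions and Extensions}\label{sec:disc}
\subsection{The Exact Constant}
By independence and bounded convergence,
\[
K_i=\prod_{\tau\ge1}\prod_{j=1}^n\E_0\exp\{(1-c_{\tau j})(Z_j+D_j)\}.
\]
By Jensen's inequality, each factor is at least one, with equality only if $c_{\tau j}=1$ or $P_{j,0}=P_{j,1}$. Suppose that $P_{j,0}\neq P_{j,1}$ for all $j$. Then $K_i=1$ if and only if the $i$-th row of $W$ equals $\pi$. For this learning rule and the Neyman--Pearson problem, this answers the question in \cite{HW} of whether a constant penalty must occur.

The loss can also be read as a delay. Equation~\eqref{eq:beta} below gives $\beta_\cen^{(t-d)*}(\epsilon)\sim e^{dD}\beta_\cen^{(t)*}(\epsilon)$ for each fixed integer $d\ge0$. Hence node $i$ is asymptotically at least as good as a center that lags by $\lceil(\log K_i)/D\rceil$ rounds; compare \cite[Corollary~1]{HW}.

\subsection{Removing the Boundedness Assumption}
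For the error exponents, exponential moments can replace Assumption~\ref{as:bdd}.

\begin{proposition}[Error Exponents]\label{prop:exp}
Suppose that Assumption~\ref{as:chain} holds and that $\E_0e^{sZ_j}<\infty$ for $|s|\le1/\pi_j$ and all $j$. Then
\[
-\tfrac1t\log\beta_i^{(t)*}(\epsilon)\to D,\qquad
-\tfrac1t\log\Pb_{\mathsf e,i}^{(t)*}(\xi)\to-\psi(\theta^*),
\]
where $-\psi(\theta^*)$ is the Chernoff information.
\end{proposition}
\begin{sketch}
Use Markov's inequality and $c_{\tau j}\to1$. See Appendix~\ref{pf:exp}.
\end{sketch}

These conclusions are stated in \cite[Theorems~2 and~3]{HW} without a moment hypothesis, although the proofs there use finite moment generating functions. We do not claim them in that generality, and the first one is in fact false without some such hypothesis.

To see this, take $n=2$, $i=1$, and $W_{11}=W_{22}=3/4$, so that $c_{11}=3/2$. Let all samples be exponential, with rate $1$ under $\mathcal H_0$ and rate $10$ under $\mathcal H_1$. Then $Z_j=\log10-9X_j$ and $D=18-2\log10>13$. By Chebyshev's inequality, $\ell_t/t$ tends in probability to $-D$ under $\mathcal H_0$ and to $16.2-D$ under $\mathcal H_1$. A feasible threshold is therefore at least $-tD-o(t)$. Under $\mathcal H_1$, the newest sample of node $1$ exceeds $1.25t$ with probability $e^{-12.5t}$. Since this sample enters $\ell_t$ with coefficient $-13.5$, and $13.5\times1.25>16.2$, the node then accepts $\mathcal H_0$ with conditional probability tending to one. Its exponent is at most $12.5<D$.

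\section{Conclusion}\label{sec:conc}
The constant price of decentralization follows from two facts: the statistic of a node is a bounded perturbation of the log-likelihood ratio, and an i.i.d.\ sum responds in a universal way to a bounded shift of the threshold. Comparing the two tests directly removes the need for asymptotic expansions and yields the exact Neyman--Pearson constant. For lattice log-likelihood ratios Theorem~\ref{thm:finite} still applies, but we have not determined the exact price in that case.

\appendix
\subsection{Proof of Theorem~\ref{thm:finite}}\label{pf:finite}
Let $g\in[0,1]$ be the probability, given the samples, that an arbitrary test accepts $\mathcal H_0$. Since $\ell_t$ is bounded and ties may be randomized, there is a threshold test on $\ell_t$ whose acceptance probability $f$ satisfies $\E_0f=\E_0g$. If $\gamma$ is its threshold, then $(e^{\ell_t}-e^\gamma)(f-g)\le0$ pointwise. Thus $\E_0[e^{\ell_t}f]\le\E_0[e^{\ell_t}g]$, and \eqref{eq:B} gives
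\[
\E_1f=\E_0[e^{S_t}f]\le e^{B_i}\E_0[e^{\ell_t}f]\le e^{B_i}\E_0[e^{\ell_t}g]\le e^{2B_i}\E_1g .
\]
The two tests have the same type-I error, so both bounds follow.

\subsection{Proof of Theorem~\ref{thm:np}}\label{pf:np}
We use Hoeffding's inequality~\cite{Hoeffding}: the average $\hat p$ of $M$ i.i.d.\ Bernoulli$(p)$ variables satisfies $\Pb\{|\hat p-p|>\delta\}\le2e^{-2\delta^2M}$.

\begin{lemma}[Shifting the Threshold]\label{lem:shift}
Let $S_t$ be the sum of the first $t$ terms of a sequence of i.i.d.\ bounded non-lattice random variables with mean $\mu$. Put
\[
F_t(x)=\Pb\{S_t\le x\},\qquad G_t(x)=\E[e^{S_t};S_t\le x].
\]
Let $x_t=t\mu+O(\sqrt t)$ and $w_t=e^{-x_t}G_t(x_t)$. Then $w_t>0$ for large $t$ and, uniformly for $u$ in bounded sets,
\begin{equation}\label{eq:shift}
\frac{G_t(x_t+u)}{G_t(x_t)}\to e^u,\qquad\frac{F_t(x_t+u)-F_t(x_t)}{w_t}\to u .
\end{equation}
\end{lemma}

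\begin{proof}
By the central limit theorem, $\Pb\{x_t-\sqrt t<S_t\le x_t\}$ is bounded away from zero for large $t$. Hence $w_t$ is at least a positive constant times $e^{-\sqrt t}$.

\emph{Symmetry.} Fix $k$ and an interval $J$ with $p=\Pb\{S_k\in J\}>0$. Form $M=\lfloor t/k\rfloor$ disjoint blocks of $k$ consecutive summands, starting from the first, and let $\hat p$ be the fraction of blocks whose sum lies in $J$. Permuting the blocks changes neither $S_t$ nor the joint law, so
\[
\E[e^{S_t};S_t\le x_t,\ S_k\in J]=\E[\hat p\,e^{S_t};S_t\le x_t].
\]
For any $\delta>0$, the right side differs from $pG_t(x_t)$ by at most
\[
\delta G_t(x_t)+e^{x_t}\Pb\{|\hat p-p|>\delta\}\le\big(\delta+2e^{-2\delta^2M}/w_t\big)G_t(x_t)=(\delta+o(1))G_t(x_t).
\]
Conditioning on $S_k$ on the left side and dividing by $p$, we obtain
\begin{equation}\label{eq:sym}
G_t(x_t)\sim\E\big[e^{S_k}G_{t-k}(x_t-S_k)\,\big|\,S_k\in J\big].
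\end{equation}

\emph{Comparison of two intervals.} Consider all differences $y'-y$, where $y$ and $y'$ lie in the support of the same $S_k$ and $k\ge1$ is arbitrary. These differences form a subgroup of $\mathbb R$, because $\operatorname{supp}S_k+\operatorname{supp}S_l\subseteq\operatorname{supp}S_{k+l}$. By the non-lattice condition, this subgroup is contained in no $d\mathbb Z$, so it is dense. Given $u\in\mathbb R$ and $\delta>0$, we can therefore find $k$ and intervals $J,J'$, both of positive probability for $S_k$, such that $u<z'-z<u+\delta$ for all $z\in J$ and $z'\in J'$. Since $G_{t-k}$ is nondecreasing, all such $z,z'$ satisfy
\[
e^{z'}G_{t-k}(x_t+u-z')\le e^{u+\delta}\,e^zG_{t-k}(x_t-z).
\]
Average over $z'$ and $z$, and apply \eqref{eq:sym} to $(x_t+u,J')$ and to $(x_t,J)$. As $\delta$ is arbitrary, the function $g_t(u)=G_t(x_t+u)/G_t(x_t)$ satisfies $\limsup_tg_t(u)\le e^u$. The same bound with $(x_t+u,-u)$ in place of $(x_t,u)$ gives $\liminf_tg_t(u)\ge e^u$. The convergence is uniform on bounded sets because each $g_t$ is monotone and the limit is continuous.

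Finally, $dF_t(x)=e^{-x}dG_t(x)$. Integrating by parts, the second ratio in \eqref{eq:shift} equals $e^{-u}g_t(u)-1+\int_0^ue^{-v}g_t(v)\,dv$, which tends to $u$ uniformly on bounded sets.
\end{proof}

\emph{The limit \eqref{eq:K}.} Apply the lemma under $\Pb_0$, so that $G_t(x)=\Pb_1\{S_t\le x\}$. Take $x_t=\min\{x:F_t(x)\ge1-\epsilon\}$, which is $-tD+O(\sqrt t)$ by the central limit theorem. For every $u>0$ we have $F_t(x_t-u)<1-\epsilon\le F_t(x_t)$. By \eqref{eq:shift}, it follows that $F_t(x_t)=1-\epsilon+o(w_t)$.

Fix $\delta>0$, and choose $m$ with $\sum_{\tau>m}\sum_j|1-c_{\tau j}|L_j\le\delta$. We consider time $t+m$ and treat the two tests together: let $(\Lambda,T)$ be either $(\ell_{t+m},\ell_m)$ or $(S_{t+m},S_m)$. Under each hypothesis, $R=S_{t+m}-S_m$ has the law of $S_t$ and is independent of the bounded variable $T$. Moreover, $|\Lambda-R-T|\le\delta$. With $a=x_t+\E_0T$, the events $A_u=\{R+T\le a+u\}$ thus satisfy
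\[
A_{u-\delta}\subseteq\{\Lambda\le a+u\}\subseteq A_{u+\delta}.
\]
Conditioning on $T$ and using \eqref{eq:shift}, we get, for each fixed $u$,
\[
\Pb_0(A_u)=1-\epsilon+(u+o(1))w_t,\qquad
\Pb_1(A_u)\sim e^u\,G_t(x_t)\,\E_1e^{\E_0T-T}.
\]
For large $t$, therefore, $\Pb_0(A_{-\delta})<1-\epsilon<\Pb_0(A_\delta)$. The second inequality shows that the test accepting on $\{\Lambda\le a+2\delta\}$ is feasible, and this test accepts only inside $A_{3\delta}$. The first shows that every feasible threshold exceeds $a-2\delta$, so every feasible threshold test accepts on all of $A_{-3\delta}$. The optimal type-II error $\beta_\Lambda$ of threshold tests on $\Lambda$ hence lies between $\Pb_1(A_{-3\delta})$ and $\Pb_1(A_{3\delta})$, which gives
\begin{equation}\label{eq:beta}
\limsup_{t\to\infty}\left|\log\frac{\beta_\Lambda}{G_t(x_t)\,\E_1e^{\E_0T-T}}\right|\le3\delta .
\end{equation}
(For the centralized pair, $\Lambda=R+T$, so \eqref{eq:beta} holds for every $m\ge0$ and every $\delta>0$.)

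Now divide the estimates for the two pairs. The unknown factor $G_t(x_t)$ cancels. Since $\E_1e^{-S_m}=1$ and $\E_1e^{-\ell_m}=\E_0e^{\Delta_m}$, what remains is
\[
\frac{\E_1e^{\E_0\ell_m-\ell_m}}{\E_1e^{\E_0S_m-S_m}}=\E_0e^{\Delta_m-\E_0\Delta_m}.
\]
This is within a factor $e^{2\delta}$ of $K_i$, because $|\Delta-\Delta_m|\le\delta$. Every limit point of the ratio in \eqref{eq:K} is thus within a factor $e^{8\delta}$ of $K_i$. Letting $\delta\to0$ proves \eqref{eq:K}.

\emph{The explicit constant.} Under Assumption~\ref{as:rev}, $W$ is self-adjoint on $L^2(\pi)$ and has norm $\rho$ on the functions of mean zero. The function $v_j=\mathbf 1\{j=i\}/\pi_i-1$ has mean zero and squared norm $(1-\pi_i)/\pi_i$. By reversibility, $(W^\tau v)_j=[W^\tau]_{ji}/\pi_i-1=c_{\tau j}-1$. For any $b\in\mathbb R_{\ge0}^n$, the Cauchy--Schwarz inequality now gives
\begin{equation}\label{eq:spec}
\sum_{\tau\ge1}\sum_j|1-c_{\tau j}|\,b_j
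\le\sum_{\tau\ge1}\rho^\tau\|v\|_{L^2(\pi)}\Big(\sum_j\frac{b_j^2}{\pi_j}\Big)^{1/2}=\kappa_i(b).
\end{equation}
Consequently,
\[
\Delta-\E_0\Delta=\sum_{\tau\ge1}\sum_j(1-c_{\tau j})(Z_{\tau j}+D_j)\le\kappa_i(\mathbf L)+\kappa_i(\mathbf D).
\]
This bounds $\log K_i$ as claimed, and \eqref{eq:HW} follows from \eqref{eq:K}.

\subsection{Proof of Theorem~\ref{thm:bayes}}\label{pf:bayes}
Write $\theta=\theta^*$ and $\gamma=\log(\xi_0/\xi_1)$. The function $\psi$ is strictly convex and vanishes at $0$ and $1$, so $0<\theta<1$ and $\psi'(\theta)=0$. Let $\mathsf Q$ be obtained from $\Pb_0$ by tilting each round with the density $e^{\theta Y-\psi(\theta)}$. Under $\mathsf Q$, the variable $Y$ is bounded and non-lattice and has mean zero. On the first $t$ rounds,
\[
d\Pb_1=e^{t\psi(\theta)+(1-\theta)S_t}d\mathsf Q,\qquad d\Pb_0=e^{t\psi(\theta)-\theta S_t}d\mathsf Q .
\]
Apply Lemma~\ref{lem:shift} under $\mathsf Q$ to $(1-\theta)S_t$ with $x_t=(1-\theta)\gamma$, and to $-\theta S_t$ with $x_t=-\theta\gamma$. For every real $u$, it gives
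\[
\Pb_1\{S_t\le\gamma+u\}\sim e^{(1-\theta)u}\,\Pb_1\{S_t\le\gamma\},\qquad
\Pb_0\{S_t\ge\gamma-u\}\sim e^{\theta u}\,\Pb_0\{S_t\ge\gamma\}.
\]
Letting $u\uparrow0$ in the second relation shows that $\Pb_0\{S_t>\gamma\}\sim\Pb_0\{S_t\ge\gamma\}$. The optimal centralized risk is $\xi_0\Pb_0\{S_t>\gamma\}+\xi_1\Pb_1\{S_t\le\gamma\}$.

Let node $i$ accept $\mathcal H_0$ exactly when $\ell_t\le\gamma+(2\theta-1)B_i$. By \eqref{eq:B}, acceptance implies $S_t\le\gamma+2\theta B_i$, and rejection implies $S_t\ge\gamma-2(1-\theta)B_i$. Each of the two errors of the node is therefore at most $e^{2\theta(1-\theta)B_i}+o(1)$ times the corresponding centralized error. The bound $B_i\le\kappa_i(\mathbf L)$ is \eqref{eq:spec} with $b=\mathbf L$.

\subsection{Proof of Proposition~\ref{prop:exp}}\label{pf:exp}
The function $\psi_j(s)=\log\E_0e^{sZ_j}$ is continuous on $[-1/\pi_j,1/\pi_j]$. Also $0\le c_{\tau j}\le1/\pi_j$ and $c_{\tau j}\to1$. For $s\in[0,1]$, Ces\`aro averaging gives
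\[
\frac1t\log\E_0e^{s\ell_t}=\frac1t\sum_{\tau\le t}\sum_j\psi_j(sc_{\tau j})\to\psi(s),\qquad
\frac1t\log\E_1e^{-(1-s)\ell_t}=\frac1t\sum_{\tau\le t}\sum_j\psi_j\big(1-(1-s)c_{\tau j}\big)\to\psi(s).
\]
With threshold $0$ and $s=\theta^*$, Markov's inequality bounds both errors by $e^{t\psi(\theta^*)+o(t)}$. For any $\delta>0$, the threshold $t(\delta-D)$ is feasible for large $t$, since $\ell_t/t\to-D$ in $\Pb_0$-probability by Chebyshev's inequality. Markov's inequality with $s=0$ bounds its type-II error by $e^{t(\delta-D)+o(t)}$. Conversely, no node outperforms the center, whose exponents are $D$ and $-\psi(\theta^*)$ by the theorems of Stein and Chernoff \cite[Section~3.4]{DZ}.

\end{document}
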